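\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newcommand{\br}{\mathbb{R}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\dmu}{\,\mathrm{d}\mu}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sparse decomposition of Carleson coefficients]{Sparse decomposition of Carleson coefficients for general sets and general measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carleson coefficients over general sets are known to be sparse when the measure has no point masses. We remove this hypothesis, by splitting the collection into finitely many parts, and find the optimal constants. A $\Lambda$-Carleson collection in which no point carries more than the fraction $\alpha$ of the measure of a set is a union of $N$ collections that are sparse with the parameter
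$\frac1\Lambda-\frac1N\min\{\alpha,1-\frac1\Lambda\}$,
whenever this number is positive. The result is optimal for all $\Lambda$, $\alpha$, and $N$. In particular, $\lfloor\Lambda\rfloor$ sparse collections suffice for every measure. We also characterize the coefficients that split into finitely many sparse families.

The main tool is a version of a theorem of L. E. Dor for measures with point masses.
\end{abstract}
\maketitle

\section{}
Throughout, $\mu$ is a locally finite Borel measure on $\br^d$, possibly with point masses, and $\cs$ is a countable collection of Borel sets of finite measure, possibly with repetitions. We write
$$
A:=\{x\in\br^d:\mu(\{x\})>0\}\qquad\text{and}\qquad m(F):=\sup_{x\in F}\mu(\{x\})
$$
for the countable set of point masses and for the largest mass in a set $F$, with $m(\emptyset):=0$. We compare the following two notions:

\begin{definition}[Carleson coefficients and Carleson collections]
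Non-negative reals $\{\lambda_S\}_{S\in\cs}$ are called {\it Carleson} with the constant $C\geq1$ if all subcollections $\cs'\subseteq\cs$ satisfy
$$
\sum_{S\in\cs'}\lambda_S\leq C\mu\Big(\bigcup_{S\in\cs'}S\Big).
$$
The collection $\cs$ is {\it $\Lambda$-Carleson} if this holds with $\lambda_S=\mu(S)$ and $C=\Lambda$.
\end{definition}

\begin{definition}[$N$-fold sparse coefficients and sparse collections]
Let $N\geq1$ be an integer. Borel sets $E_S\subseteq S$, $S\in\cs$, form an {\it $N$-fold selection} if $\cs$ can be partitioned into $N$ (possibly empty) subcollections within each of which the sets $E_S$ are pairwise disjoint. Non-negative reals $\{\lambda_S\}_{S\in\cs}$ are {\it $N$-fold sparse} with the constant $C\geq1$ if some $N$-fold selection satisfies $\lambda_S\leq C\mu(E_S)$ for all $S$; for $N=1$, they are called {\it sparse}. The collection $\cs$ is {\it $\eta$-sparse}, where $0<\eta\leq1$, if the numbers $\mu(S)$ are sparse with the constant $1/\eta$.
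\end{definition}

An $N$-fold selection satisfies $\sum_S1_{E_S}\leq N$. Hence, coefficients that are $N$-fold sparse with the constant $C$ are Carleson with the constant $NC$. Our concern is the opposite direction.

\begin{remark}
In the presence of point masses, the splitting can not be avoided: the collection consisting of $\lfloor\Lambda\rfloor$ copies of one point of positive mass is $\Lambda$-Carleson, but it is not a union of fewer than $\lfloor\Lambda\rfloor$ sparse collections.
\end{remark}

For measures without point masses, Carleson coefficients are sparse with the same constant. This is due to I. E. Verbitsky \cite{verbitsky} for dyadic cubes and to T. S. H\"anninen \cite[Theorem 1.3]{hanninen} for general sets; both proofs rest on a theorem of L. E. Dor \cite[Proposition 2.2]{dor}. The statement is a continuous form of the marriage theorem, and such a form was also given by B. Bollob\'as and N. Th. Varopoulos \cite{bv}. Constructive proofs for finite collections were found by G. Rey \cite{rey}, with a loss in the constant, and by E. A. Honig and E. Lorist \cite{hl}, without a loss.

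For measures with point masses, the known results either give up the disjoint sets or restrict the geometry:
\begin{itemize}
\item In \cite{rey,hl}, the indicators $1_{E_S}$ are replaced by functions $\varphi_S\geq0$ with $\sum_S\varphi_S\leq1$. The equivalence then holds for every measure.
\item J. M. Conde Alonso, M. Monti, and E. Rizzo \cite[Section 1]{cmr} keep the sets $E_S$ but allow them a bounded overlap. They prove the equivalence for {\it nested} collections.
\item G. Rey \cite[Theorem A]{rey} splits a Carleson collection into finitely many sparse ones, assuming a restricted weak type estimate for the associated maximal operator. For dyadic cubes, such a splitting appears in the work of A. K. Lerner and F. Nazarov \cite[Section 6]{ln}.
\end{itemize}

In this note, we obtain disjoint sets with no hypothesis on the point masses or on the geometry:

\begin{theorem}[Carleson coefficients for general sets and general measures]\label{thm_main}
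Let $\{\lambda_S\}_{S\in\cs}$ be Carleson with the constant $C$, and let $N\geq1$ be an integer.
\begin{enumerate}[label=(\alph*)]
\item There is an $N$-fold selection such that
$$
\lambda_S\leq C\Big(\mu(E_S)+\frac1N\,m(S\setminus E_S)\Big)\qquad\text{for all }S\in\cs.
$$
\item There is an $N$-fold selection such that
$$
\lambda_S\leq C\Big(\mu(E_S)+\frac1{N+1}\,\mu\big(A\cap(S\setminus E_S)\big)\Big)\qquad\text{for all }S\in\cs.
$$
\end{enumerate}
\end{theorem}

If $\mu$ has no point masses, then the error terms vanish, and the case $N=1$ is H\"anninen's theorem. In general, the two estimates together give the exact sparseness parameter of a Carleson collection, so that neither of the factors $\frac1N$ and $\frac1{N+1}$ can be decreased:

\begin{theorem}[Optimal decomposition of Carleson collections]\label{thm_sharp}
For $\Lambda\geq1$, $\alpha\in[0,1]$, and an integer $N\geq1$, set
$$
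\eta:=\frac1\Lambda-\frac1N\min\Big\{\alpha,\,1-\frac1\Lambda\Big\}.
$$
\begin{enumerate}[label=(\alph*)]
\item If $\eta>0$, then every $\Lambda$-Carleson collection with $m(S)\leq\alpha\mu(S)$ for all $S$ is a union of $N$ collections each of which is $\eta$-sparse.
\item For every $\eta'>\max\{\eta,0\}$, there exist a finite measure on $\br$ and a finite $\Lambda$-Carleson collection, with $m(S)\leq\alpha\mu(S)$ for all $S$, for which no Borel sets $E_S\subseteq S$ satisfy both $\sum_S1_{E_S}\leq N$ and $\mu(E_S)\geq\eta'\mu(S)$ for all $S$.
\end{enumerate}
\end{theorem}

\begin{remark}
(a) For $\alpha=1$, there is no restriction on the measure, and $\eta=\frac{N+1-\Lambda}{N\Lambda}$. Thus, for every measure, a collection is Carleson if and only if it is a finite union of sparse collections. A $\Lambda$-Carleson collection is a union of $\lfloor\Lambda\rfloor$ sparse collections, and for $0<\varepsilon<1$ it is a union of $N$ collections that are $\frac{1-\varepsilon}\Lambda$-sparse as soon as $N\geq(\Lambda-1)/\varepsilon$. Both bounds on the number of parts are optimal.

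(b) By the second assertion, weakening the partition to a bounded overlap does not improve the constant. For nested collections, the parameter can be brought close to $1$ by taking $N$ large, as shown in \cite{cmr,ln}. For general sets, it can not exceed $1/\Lambda$.
\end{remark}

Coefficients that are small compared with the point masses may be Carleson without being $N$-fold sparse for any $N$: consider infinitely many copies of one point mass, with positive summable coefficients. The correct condition is obtained by counting each point mass in $S$ only up to the size $\lambda_S$. We define the {\it truncated indicators}
$$
\tau_S(x):=1_S(x)\min\Big\{1,\frac{\lambda_S}{\mu(\{x\})}\Big\}\quad\text{for }x\in A,\qquad\tau_S(x):=1_S(x)\quad\text{for }x\notin A.
$$

\begin{theorem}[Characterization of finite unions of sparse coefficients]\label{thm_char}
For non-negative reals $\{\lambda_S\}_{S\in\cs}$ and $K\geq1$, consider the estimate
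\begin{equation}\label{truncated}
\sum_{S\in\cs}\lambda_Sa_S\leq K\int\sup_{S\in\cs}a_S\tau_S\dmu\qquad\text{for all }a_S\geq0.
\end{equation}
\begin{enumerate}[label=(\alph*)]
\item If the coefficients are $N$-fold sparse with the constant $C$, then \eqref{truncated} holds with $K=NC$.
\item If \eqref{truncated} holds, then the coefficients are $N$-fold sparse with the constant $\frac{KN}{N-K}$ for every integer $N>K$. Neither the range $N>K$ nor the constant can be improved.
\end{enumerate}
\end{theorem}

\begin{remark}
(a) Let $N_0$ be the least positive integer $K$ for which some positive multiple of $\lambda$ satisfies \eqref{truncated}, with the truncated indicators formed from that multiple. If $\lambda$ is $N$-fold sparse with the constant $C$, then the first assertion applied to $\lambda/C$ gives $N_0\leq N$. Hence, the least number of sparse families into which $\lambda$ splits is $N_0$ or $N_0+1$. We do not obtain a criterion that distinguishes between these two values.

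(b) The finiteness of $\mu(S)$, which is implicit in \cite{hanninen} through the integrability hypothesis in Dor's theorem, is needed for keeping the same constant. For the Lebesgue measure and the collection formed by $\br$ and the intervals $[k,k+1)$, $k\in\mathbb Z$, the coefficients $\lambda_S=1$ are Carleson, but not sparse, with the constant $1$. (This is a version of M. Hall's example \cite{hall}.) However, if members $S_1,S_2,\ldots$ of infinite measure are allowed, then Theorem \ref{thm_main} still holds with $C+\varepsilon$ in place of $C$, for every $\varepsilon>0$. Indeed, choose $F_k\subseteq S_k$ with $2^k\lambda_{S_k}/\varepsilon\leq\mu(F_k)<\infty$. Then $\sum_{k\in I}\lambda_{S_k}\leq\varepsilon\mu(\bigcup_{k\in I}F_k)$ for every index set $I$, and so the theorem applies with the constant $C+\varepsilon$ after each $S_k$ is replaced by $F_k$.

(c) The proofs work in any measure space. The union of the members of $\cs$ is $\sigma$-finite, and hence consists of a non-atomic part and countably many atoms, each of which can be treated as a point.
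\end{remark}

As in the Dor--Verbitsky approach, we start from a dual estimate. We then replace Dor's theorem by two steps: we find functions $\varphi_S$ that share the point masses along a forest, and we round them to sets while colouring the forest.

Several ingredients are known. The use of extreme points on the non-atomic part follows J. Lindenstrauss's proof of Lyapunov's theorem \cite{lindenstrauss}. The elimination of cycles, the rounding along rooted trees, and the truncation of large values are standard devices in scheduling and in fair division; see \cite{lst,bd,bmsy,ams}. In particular, for a finite collection and a finitely supported measure, the case $N=1$ of Theorem \ref{thm_main}(a) follows from the rounding theorem of I. Bez\'akov\'a and V. Dani \cite{bd}. For the related problem of dividing a space into equal shares, sharp bounds in terms of the largest atom are due to T. P. Hill \cite{hill}. What we add is the rounding with two thresholds and $N$ colours, and the examples showing that it is optimal for all values of the parameters.

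\subsection*{First step: From the Carleson condition to a dual estimate}

This step is \cite[Proposition 1.4]{hanninen}, where point masses are allowed. If $\{\lambda_S\}_{S\in\cs}$ is Carleson with the constant $C$, then all $a_S\geq0$ satisfy
\begin{equation}\label{dual}
\sum_{S\in\cs}\lambda_Sa_S=\int_0^\infty\sum_{S:a_S>r}\lambda_S\,\mathrm dr\leq C\int_0^\infty\mu\Big(\bigcup_{S:a_S>r}S\Big)\mathrm dr=C\int\sup_{S\in\cs}a_S1_S\dmu.
\end{equation}

In order to treat \eqref{dual} and \eqref{truncated} at once, we consider Borel functions $g_S:\br^d\to[0,\infty)$ in $L^1(\mu)$ and reals $b_S\geq0$ such that
\begin{equation}\label{general}
\sum_{S\in\cs}b_Sa_S\leq\int\sup_{S\in\cs}a_Sg_S\dmu\qquad\text{for all }a_S\geq0.
\end{equation}

\subsection*{Second step: From the dual estimate to weights without cycles}

Given non-negative functions $\{\varphi_S\}_{S\in\cs}$, we define their {\it incidence graph} as the bipartite graph with the vertex classes $\cs$ and $A$ in which $S$ and $x$ are adjacent if $\varphi_S(x)>0$.

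\begin{proposition}[Weights whose incidence graph is a forest]\label{prop_forest}
Assume \eqref{general}. Then there are Borel functions $\varphi_S\geq0$ with the following properties:
\begin{enumerate}[label=(\roman*)]
\item\label{i_basic} We have $\sum_S\varphi_S\leq1$ everywhere, and $\int\varphi_Sg_S\dmu\geq b_S$ for all $S$.
\item\label{i_support} Each $\varphi_S$ vanishes on $\{g_S=0\}$.
\item\label{i_disjoint} The sets $\{\varphi_S>0\}\setminus A$ are pairwise disjoint.
\item\label{i_forest} The incidence graph has no cycles.
\end{enumerate}
\end{proposition}

\begin{proof}
First, we find functions that satisfy \ref{i_basic} almost everywhere. We equip $L^\infty(\mu)$ with the weak* topology and $L^\infty(\mu)^\cs$ with the product topology. By the theorems of Banach--Alaoglu and Tychonoff, the convex set
$$
\Phi:=\Big\{\varphi\in L^\infty(\mu)^\cs:\varphi_S\geq0\text{ for all }S,\ \sum_{S\in\cf}\varphi_S\leq1\text{ for all finite }\cf\subseteq\cs\Big\}
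$$
is compact. For $\cf\subseteq\cs$, let $\Phi_\cf$ be the closed convex subset of $\Phi$ defined by the inequalities $\int\varphi_Sg_S\dmu\geq b_S$, $S\in\cf$.

Suppose that $\Phi_\cf$ is empty for some finite $\cf$. Then the compact convex set $\{(\int\varphi_Sg_S\dmu)_{S\in\cf}:\varphi\in\Phi\}$ can be strictly separated from the closed orthant $\prod_{S\in\cf}[b_S,\infty)$. The separating functional is bounded below on the orthant, so its coefficients $a_S$ are non-negative, and
$$
\int\sum_{S\in\cf}\varphi_Sa_Sg_S\dmu<\sum_{S\in\cf}b_Sa_S\qquad\text{for all }\varphi\in\Phi.
$$
Take the functions $\varphi_S$, $S\in\cf$, to be the indicators of a Borel partition of $\br^d$ such that $a_Sg_S=\max_{T\in\cf}a_Tg_T$ on the part indexed by $S$, and take the other functions to be zero. This contradicts \eqref{general}. By compactness, it follows that $\Phi_\cs$ is non-empty.

Next, we choose a particular element of $\Phi_\cs$. Fix a strictly positive $\rho\in L^1(\mu)$. The functional $L(\varphi):=\sum_S\int\varphi_S\rho\dmu$ is bounded and affine on $\Phi$. It is lower semicontinuous, being the supremum of its finite partial sums. Hence, its minimizers over $\Phi_\cs$ form a non-empty compact convex set $\Phi^*$. By the Krein--Milman theorem, $\Phi^*$ has an extreme point $\varphi$.

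We claim that if $h\in L^\infty(\mu)^\cs$ has finitely many non-zero components and satisfies
\begin{equation}\label{perturbation}
|h_S|\leq\varphi_S\ \text{ and }\ \int h_Sg_S\dmu=0\ \text{ for all }S,\qquad\sum_{S\in\cs}h_S\leq0,
\end{equation}
then $h=0$. Indeed, $\varphi+h\in\Phi_\cs$, so the minimality of $L(\varphi)$ forces $\sum_Sh_S=0$ almost everywhere. Then both $\varphi+h$ and $\varphi-h$ belong to $\Phi^*$, and the claim follows from extremality.

Finally, we apply the claim three times. In each case, the components of $h$ that are not mentioned are zero.

For \ref{i_support}, take $h_S:=-\varphi_S1_{\{g_S=0\}}$ for a single $S$. This shows that $\varphi_S=0$ almost everywhere on $\{g_S=0\}$.

For \ref{i_disjoint}, suppose that $S$ and $T$ are different members and that $\varphi_S,\varphi_T\geq\varepsilon>0$ on a set $F\subseteq\br^d\setminus A$ of positive measure. Since $F$ contains no point masses, it has three disjoint Borel subsets of positive measure. Some non-zero linear combination $f$ of their indicators satisfies
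$$
\int fg_S\dmu=\int fg_T\dmu=0\qquad\text{and}\qquad|f|\leq\varepsilon.
$$
Then $h_S:=f$ and $h_T:=-f$ satisfy \eqref{perturbation}, which is a contradiction. So far, \ref{i_basic}--\ref{i_disjoint} hold up to null sets. We fix Borel representatives and set all of them equal to zero on a suitable null set, after which these properties hold as stated.

For \ref{i_forest}, suppose that $x_0,S_1,x_1,S_2,\ldots,S_k,x_k=x_0$ is a cycle, where $k\geq2$. By \ref{i_support}, the number $v_j(x):=g_{S_j}(x)\mu(\{x\})$ is positive at $x=x_{j-1}$ and at $x=x_j$. For $j=1,\ldots,k$, define
$$
c_0:=1,\qquad c_j:=c_{j-1}\frac{v_j(x_{j-1})}{v_j(x_j)},\qquad h_{S_j}:=\delta\big(c_{j-1}1_{\{x_{j-1}\}}-c_j1_{\{x_j\}}\big).
$$
Then $\int h_{S_j}g_{S_j}\dmu=0$ and $\sum_jh_{S_j}=\delta(c_0-c_k)1_{\{x_0\}}$. For a small $\delta\neq0$ of a suitable sign, $h$ is non-zero and satisfies \eqref{perturbation}. This is again a contradiction.
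\end{proof}

\subsection*{Third step: From the weights to pairwise disjoint sets}

Any weights with $\sum_S\varphi_S\leq1$ have superlevel sets of bounded overlap. This alone does not give a partition: $n$ sets of overlap two may meet pairwise. We obtain the partition from the absence of cycles. For $A=\emptyset$ and $N=1$, the following is the non-trivial implication in Dor's theorem.

\begin{proposition}[Dor's theorem for measures with point masses]\label{prop_round}
Assume \eqref{general}. Let $N\geq1$ be an integer, let $0\leq t\leq\frac1{N+1}$, and set $s:=\frac{1-t}N$. Then there are a partition of $\cs$ into $N$ subcollections and Borel sets $E_S\subseteq\{g_S>0\}$, pairwise disjoint within each subcollection, such that every $S\in\cs$ satisfies
\begin{equation}\label{rounded}
b_S\leq\int_{E_S}g_S\dmu+t\int_{A\setminus E_S}g_S\dmu+(s-t)\sup_{x\notin E_S}g_S(x)\mu(\{x\}),
\end{equation}
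where an empty supremum is zero.
\end{proposition}

\begin{proof}
Note that $t\leq\frac1{N+1}\leq s$. Let $\varphi_S$ be the functions of Proposition \ref{prop_forest}. We discard the isolated points $x\in A$ from their incidence graph. Each remaining component is a tree, possibly infinite, that contains a member of $\cs$; we fix one such member as its root. Every vertex other than a root has exactly one neighbour closer to the root, its {\it parent}. The remaining neighbours of a vertex are its {\it children}.

We let $E_S$ consist of
\begin{itemize}
\item the points $x\notin A$ with $\varphi_S(x)>0$;
\item the children $x$ of $S$ with $\varphi_S(x)>t$;
\item the parent $x$ of $S$, if it exists and $\varphi_S(x)>s$.
\end{itemize}
Then $E_S\subseteq\{\varphi_S>0\}\subseteq\{g_S>0\}$.

First, we prove \eqref{rounded}. We have $\varphi_S\leq1$ on $E_S$, and $\varphi_S=0$ outside $E_S\cup A$. On $A\setminus E_S$, we have $\varphi_S\leq t$, except possibly at the parent of $S$, where $\varphi_S\leq s$. Inserting these bounds into $b_S\leq\int\varphi_Sg_S\dmu$ gives \eqref{rounded}.

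Next, we show that each $x\in A$ belongs to at most $N$ of the sets $E_S$. An isolated point belongs to none of them. Otherwise, let $P$ be the parent of $x$, and recall that $\sum_S\varphi_S(x)\leq1$. Every child $S$ of $x$ with $x\in E_S$ has $\varphi_S(x)>s$. Since $(N+1)s\geq1$, there are at most $N$ such children. If $x\in E_P$, then in addition $\varphi_P(x)>t$, and since $t+Ns=1$, there are at most $N-1$ such children.

Finally, we colour $\cs$ with $N$ colours, by induction on the distance from the root. The roots are coloured arbitrarily. Once the parent of a point $x$ has been coloured, we colour the children of $x$ in such a way that the members $S$ with $x\in E_S$ have pairwise different colours. This is possible because there are at most $N$ such members, and only the parent among them can already have a colour. Each member other than a root has a unique parent, and so is coloured exactly once. Two sets $E_S$ of the same colour have no common point in $A$ by construction, and none outside $A$ by Proposition \ref{prop_forest}\ref{i_disjoint}.
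\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By \eqref{dual}, the estimate \eqref{general} holds with $g_S=1_S$ and $b_S=\lambda_S/C$. Proposition \ref{prop_round} gives (a) for $t=0$, $s=\frac1N$, and it gives (b) for $t=s=\frac1{N+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sharp}(a)]
We apply Theorem \ref{thm_main} with $\lambda_S=\mu(S)$ and $C=\Lambda$. The first selection satisfies $\mu(E_S)\geq(\frac1\Lambda-\frac\alpha N)\mu(S)$. The second one satisfies
$$
\frac{\mu(S)}\Lambda\leq\mu(E_S)+\frac{\mu(S)-\mu(E_S)}{N+1},\quad\text{that is,}\quad\mu(E_S)\geq\Big(\frac1\Lambda-\frac1N\Big(1-\frac1\Lambda\Big)\Big)\mu(S).
$$
We use the first selection if $\alpha\leq1-\frac1\Lambda$, and the second one otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_char}, apart from the optimality]
For (a), let $\{E_S\}$ be an $N$-fold selection with $\lambda_S\leq C\mu(E_S)$. If $E_S$ contains a point of mass greater than $\lambda_S$, then $\int_{E_S}\tau_S\dmu\geq\lambda_S$. Otherwise, $\tau_S=1$ on $E_S$. In both cases $\lambda_S\leq C\int_{E_S}\tau_S\dmu$, and therefore
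$$
\sum_{S\in\cs}\lambda_Sa_S\leq C\int\sum_{S\in\cs}1_{E_S}a_S\tau_S\dmu\leq CN\int\sup_{S\in\cs}a_S\tau_S\dmu.
$$

For (b), we apply Proposition \ref{prop_round} with $g_S=\tau_S$, $b_S=\lambda_S/K$, and $t=0$. Since $\tau_S\leq1_S$ and $\tau_S(x)\mu(\{x\})\leq\lambda_S$, we obtain an $N$-fold selection with $\lambda_S/K\leq\mu(E_S)+\lambda_S/N$. For $N>K$, this rearranges to the claimed bound.
\end{proof}

\subsection*{Fourth step: Optimality of the constants}

We begin with the case $\alpha=1$, in which the constant is optimal already for dyadic rectangles in the plane. The example is a variant of those in \cite[Section 4]{rey}. Write $\eta_+:=\max\{\eta,0\}$. For $j=0,\ldots,N$, let $R_j:=[0,2^{-j})\times[0,2^j)$. The upper right quarter of each of these rectangles meets none of the others. Let $\mu$ have the mass $1-\eta_+$ at the origin and the mass $\eta_+$ spread uniformly over each of these quarters. Then $\mu(R_j)=1$, and the union of any $k\geq1$ of the rectangles has the measure $1+(k-1)\eta_+$. The collection is $\Lambda$-Carleson because
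$$
\frac k{1+(k-1)\eta_+}\leq\frac{N+1}{1+N\eta_+}\leq\Lambda.
$$
If sets $E_j\subseteq R_j$ have overlap at most $N$, then one of them misses the origin, and so has measure at most $\eta_+$.

For general $\alpha$, we spread this shortage of one point over a tree with many scales.

\begin{proof}[Proof of Theorem \ref{thm_sharp}(b)]
First, we fix the parameters. Let $\beta:=\min\{\alpha,1-\frac1\Lambda\}$. For an integer $n\geq1$, set
$$
\theta:=\frac n{n+1},\qquad\gamma:=\theta\min\Big\{\beta,\frac N\Lambda\Big\},\qquad p:=\frac1\Lambda-\frac{\theta\gamma}N.
$$
Then $p>0$, and $p\to\max\{\eta,0\}$ as $n\to\infty$. We fix $n$ such that $p<\eta'$. Since $\gamma\leq\theta\beta$ and $\theta(2-\theta)\leq1$, we have
\begin{equation}\label{room}
p+\gamma+\frac\gamma N=\frac1\Lambda+\gamma\Big(1+\frac{1-\theta}N\Big)\leq\frac1\Lambda+\beta\theta(2-\theta)\leq1.
\end{equation}
Let $W$ be the set of words $w$ of length $0\leq|w|\leq n$ in an alphabet of $N$ letters. For $|w|\geq1$, let $w^-$ be the word obtained by deleting the last letter. We fix an integer $M$ such that
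\begin{equation}\label{copies}
p+\frac{N\,\#W}M<\eta'.
\end{equation}

Next, we construct the measure and the collection. For $w\in W$ and $j=1,\ldots,M$, we choose the following pairwise disjoint subsets of $\br$:
\begin{itemize}
\item a point $x_{w,j}$, if $|w|<n$, which is given the mass $\gamma N^{-|w|-1}$;
\item an interval $I_{w,j}$ of length $pN^{-|w|}$;
\item a possibly empty interval $J_w$, not depending on $j$, whose length is specified below.
\end{itemize}
Let $\mu$ be the sum of these masses and the Lebesgue measure on these intervals. Define
$$
S_{w,j}:=I_{w,j}\cup J_w\cup\{x_{w,j}\}\cup\{x_{w^-,j}\},
$$
where the first point is omitted if $|w|=n$ and the second one if $|w|=0$. The two points have the masses $\frac\gamma NN^{-|w|}$ and $\gamma N^{-|w|}$. By \eqref{room}, the length of $J_w$ can be chosen so that $\mu(S_{w,j})=N^{-|w|}$. Then $m(S_{w,j})\leq\gamma\mu(S_{w,j})\leq\alpha\mu(S_{w,j})$.

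To check the Carleson condition, consider the functions
$$
\psi_{w,j}:=1_{I_{w,j}}+\frac{n-|w|}{n+1}1_{\{x_{w,j}\}}+\frac{|w|}{N(n+1)}1_{\{x_{w^-,j}\}},
$$
in which the omitted points have the coefficient zero. The function $\psi_{w,j}$ vanishes outside $S_{w,j}$. At a point $x_{w,j}$, the sum of all these functions equals $\frac{n-|w|}{n+1}+N\frac{|w|+1}{N(n+1)}=1$, and hence the sum is at most $1$ everywhere. Moreover,
$$
\int\psi_{w,j}\dmu=N^{-|w|}\Big(p+\frac\gamma N\cdot\frac{n-|w|}{n+1}+\frac\gamma N\cdot\frac{|w|}{n+1}\Big)=N^{-|w|}\Big(p+\frac{\theta\gamma}N\Big)=\frac{\mu(S_{w,j})}\Lambda.
$$
Summing this identity over a subcollection shows that the collection is $\Lambda$-Carleson.

Finally, let $E_{w,j}\subseteq S_{w,j}$ be Borel sets of overlap at most $N$. Then
$$
\sum_{j=1}^M\sum_{w\in W}N^{|w|}\mu(E_{w,j}\cap J_w)\leq N\sum_{w\in W}N^{|w|}\mu(J_w)\leq N\,\#W.
$$
Hence, there is an index $j$ such that
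\begin{equation}\label{goodcopy}
\mu(E_{w,j}\cap J_w)\leq\frac{N\,\#W}M\,\mu(S_{w,j})\qquad\text{for all }w\in W.
\end{equation}
For this $j$, there are $q:=1+N+\cdots+N^{n-1}$ points $x_{w,j}$ and $\#W=Nq+1$ sets $E_{w,j}$. Each point lies in at most $N$ of the sets, so some $E_{w,j}$ contains none of the points and is therefore a subset of $I_{w,j}\cup J_w$. By \eqref{goodcopy} and \eqref{copies}, this set satisfies
\[
\mu(E_{w,j})\leq\Big(p+\frac{N\,\#W}M\Big)\mu(S_{w,j})<\eta'\mu(S_{w,j}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the optimality in Theorem \ref{thm_char}(b)]
Let $K\geq1$, $N\geq1$, and $C'\geq1$ be such that $\frac1{C'}>\frac1K-\frac1N$. This covers every $C'$ if $N\leq K$, and every $C'<\frac{KN}{N-K}$ if $N>K$. Take $\Lambda:=K+1$ and $\alpha:=\frac K{K+1}=1-\frac1\Lambda$, so that $\eta=\alpha(\frac1K-\frac1N)$. Let $\cs$ be the collection given by Theorem \ref{thm_sharp}(b) for $\eta':=\alpha/C'$, and set $\lambda_S:=\alpha\mu(S)$.

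These coefficients are Carleson with the constant $\alpha\Lambda=K$. Since $m(S)\leq\lambda_S$, we have $\tau_S=1_S$, and so \eqref{truncated} follows from \eqref{dual}. On the other hand, an $N$-fold selection with $\lambda_S\leq C'\mu(E_S)$ would satisfy $\mu(E_S)\geq\eta'\mu(S)$ for all $S$, which is impossible by the choice of $\cs$.
\end{proof}

\end{document}
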